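# Smaller cell decompositions of the Fulton–MacPherson operads, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvatore constructed a regular cell decomposition of the Fulton–MacPherson operad FM₂ that is compatible with composition, and he expected it to be the smallest. We construct one with exponentially fewer cells. We also prove the Kontsevich–Soibelman conjecture on FM₂ in its original form, with semialgebraic cells. For every n we construct regular operadic decompositions of FMₙ, and we show that the Getzler–Jones cells can be moved to form a CW operad.

## 1. Introduction

Write $F_n$ for the Fulton–MacPherson operad of $\mathbb R^n$, and put $F=F_2$. Operads are indexed by nonempty finite sets and are trivial in arity one. Chains have integer coefficients.

An *operadic CW structure* is a finite CW structure on each $F_n(A)$, natural in bijections, such that $\Sigma_A$ permutes the cells freely and each composition $\circ_a$ maps a product of open cells onto an open cell. The cells in the interior of $F_n(A)$ are called *generating*. Every cell is uniquely a composite of generating cells. The structure is *semialgebraic* if the characteristic maps can be chosen semialgebraic.

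### Previous results

Getzler and Jones [GJ] proposed the Fox–Neuwirth cells [FN] as generating cells. Tamarkin showed that their composites do not form a CW complex; see [Vo]. Markl [Ma] studied an algebraic substitute with the same generators.

Kontsevich and Soibelman [KS, §7, Conjecture 1] conjectured that $F$ has a regular operadic CW structure indexed by metatrees, whose chain operad is the bar–cobar resolution $\Omega BM$ of their minimal operad $M$.

The best result so far is Salvatore's [S1, Theorem 1.1]. It is the variant of this conjecture in which $M$ is replaced by the operad $C$ of cellular chains of the cacti complexes. His cells are not claimed to be semialgebraic, and his method is specific to $n=2$. He expected his decomposition to be the smallest.

Bottman [Bo] built a cellular operad that is conjecturally isomorphic to $F$. For general $n$, Hoefel and Solomadin [HS] obtain cellular compositions up to coherent homotopy, without the symmetric groups.

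### New results

For a dg operad $P$ of finite type, let $\mathbb DP$ be the dg operad linearly dual to the bar construction $BP$. We grade it so that the dual of $BP(k)_j$ has degree $2(k-1)-j$.

**Theorem A.** The operad $F$ has a regular operadic CW structure with one generating cell, of dimension $2k-3-\dim\sigma$, for each cell $\sigma$ of the cacti complex of arity $k\ge2$. Its chain operad is $\mathbb DC$. The set of all its cells is in bijection with the set of *generating* cells of Salvatore's decomposition.

**Theorem B.** The Kontsevich–Soibelman conjecture holds: $F$ has a regular semialgebraic operadic CW structure indexed by $M$-metatrees, with chain operad $\Omega BM$. It also has a regular semialgebraic operadic CW structure with chain operad $\mathbb DM$.

**Theorem C.** Let $n\ge1$.

1. The operad $F_n$ has a semialgebraic operadic CW structure with exactly $k!\,n^{k-1}$ generating cells in arity $k\ge2$. They are the images of the Fox–Neuwirth cells under an equivariant homeomorphism of $\operatorname{int}F_n(k)$ isotopic to the identity.
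2. The operad $F_n$ has a regular operadic CW structure indexed by metatrees, with chain operad $\Omega BP_n$. Here $P_n$ is a dg $E_n$-operad that is $\Sigma$-free and of finite rank in each arity.

For $n=2$, the numbers of $\Sigma_k$-orbits of generating cells are as follows.

| Decomposition | $k=2$ | 3 | 4 | 5 | 6 | Exponential growth rate |
|---|---|---|---|---|---|---|
| Salvatore | 2 | 14 | 122 | 1190 | 12434 | $7+4\sqrt3\approx13.93$ |
| Theorem B, $\mathbb DM$ | 2 | 8 | 40 | 224 | 1344 | $8$ |
| Theorem A | 2 | 6 | 22 | 90 | 394 | $3+2\sqrt2\approx5.83$ |
| Theorem C(1) | 2 | 4 | 8 | 16 | 32 | $2$ |

Thus Salvatore's decomposition is not the smallest, even among regular ones. We do not claim that ours are minimal. The structure in C(1) is not claimed to be regular, and the operad $P_n$ in C(2) is not explicit.

Dual cells were used for Deligne–Mumford spaces by Rossi and Salvatore [RS], who left their compatibility with composition open. Theorem A realizes by cells the Koszul self-duality of $E_2$, which is known up to weak equivalence [Fr, CS]. The relation of $M$ to cyclohedra and half-plane configurations, used in §4, appears in work of Kaufmann–Schwell [KSc] and Willwacher [Wi].

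## 2. Preliminaries

A *tree* on $A$ is a family of subsets of $A$ of size at least two, containing $A$, any two of which are nested or disjoint. Its members are its vertices. We identify each vertex other than $A$ with the edge below it.

For $|A|\ge2$, the space $F_n(A)$ is a compact semialgebraic manifold with boundary, of dimension $n(|A|-1)-1$, on which $\Sigma_A$ acts freely. The compositions are semialgebraic embeddings. The images of the nontrivial ones cover exactly the boundary. Each point is uniquely a composite of interior points along a tree. See [AS] and [LV, Chapter 5].

We use standard PL topology from [RoS, Hu], together with the following facts.

* **Triangulation** [Co, Chapter 4]. A compact semialgebraic set has a semialgebraic triangulation compatible with any finite family of semialgebraic subsets. It also has one in which a given continuous semialgebraic function is affine on simplices.
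* **Hauptvermutung** [SY]. Polyhedra that are locally subanalytically homeomorphic are PL homeomorphic. Hence semialgebraic triangulations of semialgebraic manifolds, balls and spheres are PL manifolds, balls and spheres.
* **Newman's theorem** [RoS, Chapter 3]. In a triangulated PL sphere, the complement of the open star of a vertex is a PL ball bounded by the link.

Equivariant semialgebraic constructions are made on the quotient by the free $\Sigma_A$-action and then lifted.

### Metatrees

Let $P$ be a dg operad with finite bases, permuted freely up to sign by the symmetric groups. Assume that differentials and composites of basis elements are signed sums of distinct basis elements. Both $C$ and $M$ have this form.

A *$P$-metatree* is a pair $(b,I)$. Here $b$ is a tree with vertices labelled by basis elements of $P$, and $I$ is a subset of its edge set $E(b)$. The edges in $I$ are called *cut*.

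Metatrees form a basis of $\Omega BP$. The degree is the sum of the degrees of the labels plus the number of uncut edges. Composition grafts along a new cut edge. The differential is the signed sum of the results of the following moves:

* **(m1)** replace a label by a term of its differential;
* **(m2)** contract an uncut edge, and label the new vertex by a term of the composite of the two labels;
* **(m3)** cut an uncut edge.

A *$P$-decomposition* is a regular operadic CW structure indexed by $P$-metatrees, compatibly with dimension, symmetry and composition, whose facets are given by these moves. Salvatore's structure is a $C$-decomposition [S1, §§6–7].

The next lemma disposes of all signs.

**Lemma 1.** Suppose $F_n$ has a regular operadic CW structure. Let $Q$ be a dg operad that is free, as a graded operad, on the generating cells. Assume that:

* the differential of each generator is the sum of its facets with coefficients $\pm1$;
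* some morphism of dg operads $\varepsilon:Q\to\mathrm{Com}$ takes the values $\pm1$ on the generators of degree zero.

Then $Q$ is isomorphic to the operad of cellular chains.

*Proof.* We orient one generating cell in each orbit, by induction on its dimension $d$. Symmetry and composition then orient the other cells.

For $d=0$, choose the sign of the generator so that $\varepsilon=1$. For $d=1$, the identity $\varepsilon\partial=0$ shows that the differential is the difference of the two endpoints. For $d\ge2$, the differential is by induction a cellular cycle on the boundary sphere with coefficients $\pm1$, so it is a fundamental cycle. In both cases we orient the cell so that this is its boundary. ∎

In particular, if $P$ is augmented over $\mathrm{Com}$ with values $\pm1$ on its degree-zero basis, then a $P$-decomposition has chain operad $\Omega BP$.

## 3. The dual decomposition

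Fix a $P$-decomposition of $F_n$. Let $\mathcal W(A)$ be its face poset, and let $\mathcal G(A)$ be the upper set of metatrees without cut edges. These index the generating cells. Write $|\cdot|$ for the order complex. Consider the following condition.

**(PL)** The complexes $|\mathcal W_{<w}|$ for $w\in\mathcal W$, and $|\mathcal W_{>b}|$ for $b\in\mathcal G$, are PL spheres.

This holds if $\mathcal W(A)$ is the face poset of a polyhedron whose closed cells are PL balls and whose generating open cells form a PL manifold without boundary. Indeed, $|\mathcal W(A)|$ is then its barycentric subdivision, and $|\mathcal W_{>b}|$ is the link of a maximal chain of $\mathcal W_{\le b}$. In particular, semialgebraic $P$-decompositions satisfy (PL).

Grafting along an *uncut* edge makes $\mathcal G$ an operad of posets.

**Proposition 2.** If (PL) holds, then $F_n$ has a regular operadic CW structure whose operad of face posets is $\mathcal G^{\mathrm{op}}$. The cell indexed by $b\in\mathcal G(A)$ has dimension $\dim F_n(A)-\dim b$. The new structure is semialgebraic if the given one is.

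*Proof.* The moves never create edges, and they never contract or uncut a cut edge. It follows that
$$
(b',I')\le(b,I)\iff b'\le b\ \text{ and }\ I\subseteq I'. \tag{1}
$$
For the implication from right to left, first cut the edges of $I'\setminus I$ and then perform the moves leading from $b$ to $b'$.

For the same reason, grafting identifies $\mathcal G(A/S)\times\mathcal G(S)$ with the upper set $\{b:S\in E(b)\}$ of $\mathcal G(A)$.

*Step 1: the dual cells.* Order complexes commute with products, so $X=|\mathcal G|$ is an operad whose compositions are PL embeddings. By (PL), the cone $b^*=|\mathcal G_{\ge b}|$ is a ball of the stated dimension, with boundary $|\mathcal G_{>b}|$. These balls form a regular CW structure on $X(A)$ with face poset $\mathcal G(A)^{\mathrm{op}}$. Since the image of grafting is an upper set, $b^*\circ_a c^*=(b\circ_a c)^*$. It remains to prove that $F_n\cong X$ as operads.

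*Step 2: $F_n\cong|\mathcal W|$.* We construct homeomorphisms taking each closed cell $w$ onto $|\mathcal W_{\le w}|$, by induction on the arity. On $\partial F_n(A)$ the map is forced by
$$
f(x\circ_a y)=f(x)\circ_a f(y). \tag{2}
$$
It is well defined by unique factorization, continuous on each closed face, and bijective on each open cell. Extend it by coning over one generating cell in each orbit, in order of increasing dimension, and then by symmetry. These maps are semialgebraic if the cells are.

*Step 3: $|\mathcal W|\cong X$.* For $w=(b,I)$, put
$$
Y_w=\big|\{b'\in\mathcal G: b'\le b,\ I\subseteq E(b')\}\big|\subseteq X(A).
$$
By (1), a simplex $b_0<\dots<b_r$ lies in $Y_w$ exactly when $(b_r,E(b_0))\le w$. Hence the sets
$$
Y_w^\circ=Y_w\setminus\bigcup_{w'<w}Y_{w'}
$$
partition $X(A)$. Moreover $Y_{w\circ_a w'}=Y_w\circ_aY_{w'}$, and the same holds for the sets $Y^\circ$.

We repeat the induction of Step 2, now constructing PL homeomorphisms that take $|\mathcal W_{\le w}|$ onto $Y_w$. Formula (2) handles all cells with a cut edge.

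Let $b$ be a generating cell of dimension $d$, and suppose the map is defined on its boundary. Then $Z=\bigcup_{w<b}Y_w$ is a PL $(d-1)$-sphere, by (PL). Put $\Lambda=|\mathcal G_{<b}|$, so that $Y_b$ is the cone $b*\Lambda$. The simplices of $Z$ are those of $Y_b$, except the ones with $b_r=b$ and $E(b_0)=\varnothing$.

If $E(b)=\varnothing$, then $Z=\Lambda$, so $Y_b$ is a PL ball with boundary $Z$.

If $E(b)\neq\varnothing$, then $b$ is a vertex of $Z$, and $\Lambda$ is the complement of its open star. By Newman's theorem, $\Lambda$ is a PL ball bounded by the link of $b$ in $Z$. So $Y_b=b*\Lambda$ is again a PL ball, with boundary $\Lambda\cup(b*\partial\Lambda)=Z$.

In both cases the boundary homeomorphism extends to a PL homeomorphism of balls. This completes the induction. ∎

**Lemma 3.** Salvatore's decomposition satisfies (PL).

*Proof.* We recall what is needed from [S1, §§3–7]. The poset $\mathcal W(k)$ is the face poset of a complex $\bar N_k$, glued from products of simplices and cubes along cactus composition maps. Those maps are PL embeddings. Thus $\bar N_k$ is a polyhedron whose closed cells are PL balls. The generating cells form an open subset $N_k$, and we must show that $N_k$ is a PL manifold.

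A point $\xi\in N_k$ is a tree with cacti at its vertices and numbers $\lambda_T\in(0,1]$ on its edges. Let $\Xi:\operatorname{int}F(k)\to N_k$ be Salvatore's homeomorphism for equal weights. Represent a configuration by $p(z)=\prod_a(z-z_a)$. Normalize it so that $\sum z_a=0$ and the largest modulus of a critical value is $1$.

In the construction of $\Xi$, the critical points of $p$ correspond to intersection points of lobes. Arc length along the composite cactus measures $\arg p/2\pi$, and the $\lambda_T$ are ratios of critical levels of $|p|^{1/k}$. So, for $\xi=\Xi(p)$, every critical value of $p$ belongs to the finite set $V(\xi)$ of numbers
$$
\Big(\prod_{T\supseteq S}\lambda_T\Big)^k e^{2\pi iy}.
$$
Here $S$ is a vertex, $T$ runs over edges, and $y$ is an arc-length parameter of an intersection point of the composite cactus. The numbers $\lambda_T$ and $y$ depend piecewise linearly on $\xi$.

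Consider the set of pairs consisting of a point $\xi$ and a normalized configuration all of whose critical values lie in $V(\xi)$. This set is globally subanalytic. Its fibres over $N_k$ are finite, because only finitely many monic centred polynomials of degree $k$ have their critical values in a given finite set.

By cell decomposition, $N_k$ is a finite union of connected subanalytic pieces, over each of which this set is a finite disjoint union of graphs of continuous subanalytic maps. On each piece, the continuous section $\Xi^{-1}$ is one of these maps. Hence $\Xi^{-1}$ is subanalytic. By the Hauptvermutung, $N_k$ is a PL manifold. ∎

**Proof of Theorem A.** Apply Proposition 2 and Lemma 3. The generating cells of the new structure are the $b^*$ for which $b$ has one vertex, so they correspond to cacti cells.

The graded operad $\mathbb DC$ is free on these generators. Its differential is the transpose of (m1) and (m2), so it is a signed sum of facets. To apply Lemma 1, we need an augmentation.

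The cacti complex of arity two is a circle with the antipodal action. Let $\beta\in C(2)$ be its fundamental cycle, which is invariant. The Jacobi identity for $\beta$ holds in homology. It therefore holds in $C$, because $C(3)$ vanishes above degree two. Consequently the sum of all binary trees on $A$, with every vertex labelled by the suspension $s\beta$, is a cycle of $BC(A)$.

Since $s\beta$ is invariant and of even degree, evaluation on these cycles is a morphism of dg operads $\mathbb DC\to\mathrm{Com}$. The generators of degree zero are the duals of the two arcs of the circle, and the morphism takes the values $\pm1$ on them. Lemma 1 now applies. ∎

**Counting cells.** Let $R(y)$ count the orbits of cacti cells of arity at least two. The formula in [S1, §4] gives $R=(y+R)(2y+R)$.

Let $g_j(x)$ count the orbits of trees labelled by cacti cells, with $j$ available edge colours. Decomposing at the root gives $g_j=R(x+jg_j)$, so
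$$
g_j=\big(x+(j+1)g_j\big)\big(2x+(2j+1)g_j\big).
$$
The discriminant of this quadratic equation is $1-2(4j+3)x+x^2$. Its smaller root is the radius of convergence of $g_j$.

The generating cells and all cells of Theorem A are counted by $g_0$ and $g_1$. Those of Salvatore are counted by $g_1$ and $g_2$. The growth rates for $j=0,1,2$ are $3+2\sqrt2$, $7+4\sqrt3$ and $11+2\sqrt{30}$.

## 4. The Kontsevich–Soibelman conjecture

We recall the $E_2$-operad $M$ from [KS, §5], with homological grading. A basis of $M(A)$ consists of planar rooted trees with white vertices labelled bijectively by $A$, and with unlabelled black vertices having at least two children. If $m_v$ is the number of children of $v$, the degree is
$$
\sum_{v\text{ white}}m_v+\sum_{v\text{ black}}(m_v-2).
$$
The differential of $T$ is the signed sum of the trees that yield $T$ on contracting one edge with a black end. The composite $T\circ_aT'$ is the signed sum of the trees obtained by substituting $T'$ for $a$ and attaching the children of $a$, in order, at angles of $T'$. The degree-zero trees are composites of the product, so they map to $\pm1$ in $H_0(M)=\mathrm{Com}$.

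### 4.1 Configurations in the half-plane

For $2|A|+m\ge2$, consider distinct points $z_a$ ($a\in A$) in the upper half-plane and real points $p_1<\dots<p_m$. Let $H(A,m)$ be the closure of the set of configurations $(z,\bar z,p)$ in $F(A\sqcup\bar A\sqcup[m])$. This is Kontsevich's compactification [Ko, §5], a compact semialgebraic manifold with corners. We use its standard description.

Let $H^\circ(A,m)$ be the part in which the only degenerations are collisions inside the open half-plane. The space $H(A,m)$ is the disjoint union of the products
$$
\prod_vH^\circ(A_v,m_v).
$$
The union is over planar rooted trees with $m$ legs. The sets $A_v$ partition $A$ and may be empty, $m_v$ counts the children and legs of $v$, and $2|A_v|+m_v\ge2$. The closure of each product is an embedded copy of $\prod_v H(A_v,m_v)$. Call $v$ *black* if $A_v=\varnothing$, and *white* otherwise.

The operad $F$ acts on the right, by inserting infinitesimal configurations at the points $z_a$. For $A\ne\varnothing$, forgetting the real points gives a map $\pi:H(A,m)\to H(A,0)$ that commutes with this action.

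**Lemma 4.** For $A\neq\varnothing$ there is a semialgebraic homeomorphism
$$
H(A,m)\cong H(A,0)\times[0,1]^m
$$
over $H(A,0)$. It identifies $H(A,0)\times\partial[0,1]^m$ with the union of the closed faces whose tree has one white and one black vertex.

*Proof.* Consider the map $H(A,m)\to H(A,m-1)$ that forgets $p=p_m$. In a fibre, $p$ either lies in an open angle of an existing vertex, or sits on a new binary black vertex on one side of an edge or leg. So the fibre is a closed interval, made of open arcs and their endpoints, that follows the contour of the tree. It starts on the right side of leg $m-1$, or on the left side of the root edge if $m=1$. It ends on the right side of the root edge. Both endpoints are given by gluing maps, so they are continuous sections.

Write $z_i=p_i$ for $i<m$. For $a,b\in A\sqcup[m-1]$, not both the same real point, put
$$
u_{ab}=\frac{\operatorname{Re}(p-z_a)}{|z_a-\bar z_b|}.
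$$
The ratio $\rho=|p-z_a|/|z_a-\bar z_b|$ and the direction $\theta=(p-z_a)/|p-z_a|$ are Fulton–MacPherson coordinates. They satisfy $|\operatorname{Im}\theta|\le1/\rho$. Hence $u_{ab}=\rho\operatorname{Re}\theta$ extends continuously to $H(A,m)$, with values in $[-\infty,\infty]$.

On an arc at the vertex $v$, the function $u_{ab}$ is strictly increasing if $v$ is the vertex that separates $z_a$ from $\bar z_b$. Otherwise it is constant. Every vertex separates some such pair. Therefore
$$
\varphi=\sum_{a,b}\frac{u_{ab}}{1+|u_{ab}|}
$$
is continuous, semialgebraic and strictly increasing along each fibre. Normalizing $\varphi$ by its values at the two endpoints gives $H(A,m)\cong H(A,m-1)\times[0,1]$. Iterating gives the product structure.

A cube coordinate equals $0$ or $1$ exactly when some $p_i$, after the later real points are forgotten, collides with $p_{i-1}$ or escapes to infinity. This happens exactly when some edge of the tree has only black vertices on one side. Such points form the stated faces. ∎

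The same argument shows that the associahedron $H(\varnothing,m)$ is a semialgebraic ball.

Now let $|A|\ge2$ and put $D(A)=H(A,0)\setminus H^\circ(A,0)$. This is a union of faces, and so it is a codimension-zero submanifold of $\partial H(A,0)$. It is disjoint from the face in which all the points collide. We identify that face with $F(A)$.

**Lemma 5.** There are equivariant semialgebraic homeomorphisms $\Phi:F(A)\times[0,1]\to H(A,0)$, for $|A|\ge2$, such that
$$
\Phi(x,1)=x,\qquad\Phi(F(A)\times\{0\})=D(A),\qquad\Phi(x\circ_ay,t)=\Phi(x,t)\circ_ay.
$$
In the last formula $x$ has arity at least two.

*Proof.* Let $V$, $K$ and $D$ be the quotients of $H(A,0)$, $F(A)$ and $D(A)$ by $\Sigma_A$.

*A product structure.* Identify the half-plane with the hyperboloid
$$
\{(v,\sqrt{1+|v|^2}):v\in\mathbb R^2\},
$$
so that $i$ corresponds to $v=0$ and tangent directions agree there. The group of maps $z\mapsto\lambda z+\mu$, with $\lambda>0$ and $\mu\in\mathbb R$, acts simply transitively by isometries. So each configuration has a unique representative whose centre of mass, the normalized sum in the hyperboloid, is $i$. This condition says $\sum_av_a=0$.

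Fulton–MacPherson compactification is natural under diffeomorphisms. Taking the shape and size of $(v_a)$ therefore gives a semialgebraic homeomorphism $V\setminus D\cong K\times[0,\infty)$ that is the identity on $K=K\times\{0\}$.

Let $r:V\to[0,1]$ be $1/(1+\text{size})$, extended by zero on $D$. Triangulate $V$ so that $r$ is affine on simplices. For small $\delta>0$, the set $\{r\le\delta\}$ is a regular neighbourhood of the codimension-zero submanifold $D$ of $\partial V$. By uniqueness of regular neighbourhoods, it is a cylinder with ends $D$ and $\{r=\delta\}$. Also $\{r\ge\delta\}\cong K\times[\delta,1]$. Stacking the two cylinders gives a semialgebraic homeomorphism $\Psi:K\times[0,1]\to V$ with $\Psi(x,1)=x$ and $\Psi(K\times\{0\})=D$.

*Compatibility with composition.* We argue by induction on $|A|$. The third formula prescribes a map $\psi$ on $\partial K\times[0,1]$. By unique factorization along maximal proper collisions, $\psi$ is a well-defined homeomorphism onto the union of the faces in which a proper subset of $A$ collides. This union is $\Psi(\partial K\times[0,1])$.

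Thus $c=\Psi^{-1}\psi$ is a homeomorphism of $\partial K\times[0,1]$ that fixes $\partial K\times\{1\}$ pointwise. We extend it over $K\times[0,1]$.

Choose a collar of $\partial K$ with coordinate $s\in[0,1]$, where $s=0$ on $\partial K$. Choose a PL homeomorphism $\kappa$ of the $(s,t)$-square that fixes the side $s=0$ and carries $\{t=1\}\cup\{s=1\}$ onto $\{t=1\}$. Over the collar put
$$
\hat c=\kappa^{-1}(c\times\mathrm{id}_s)\kappa .
$$
This map equals $c$ on $s=0$. It is the identity on $s=1$ and on $t=1$, and it preserves $t=0$. Extend it by the identity. The required $\Phi$ is the lift of $\Psi\hat c$ that is the identity at $t=1$. ∎

### 4.2 Proof of Theorem B

We construct an $M$-decomposition $\{e_\mu\}$ by induction on the arity.

Suppose it has been constructed on $F(S)$. Then $\Phi$ gives $H(S,0)$ the product cell structure. Call the cells $\Phi(e_\nu\times(0,1))$ and $\Phi(e_\nu\times\{1\})$ *inner*. They partition $H^\circ(S,0)$. They correspond to the metatree $\nu$ placed above an uncut edge and above a cut edge, respectively. If $|S|=1$, the point $H(S,0)$ is the only inner cell.

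A metatree $\mu$ on $A$ therefore amounts to:

* a partition of $A$ into at least two blocks $S$;
* a root label $T$, which is a basis tree of $M$ whose white vertices are the blocks;
* an inner cell $c_S$ for each block.

Define
$$
d_\mu=\prod_{S}\big(H^\circ(S,m_S)\cap\pi^{-1}(c_S)\big)\times\prod_{v\text{ black}}H^\circ(\varnothing,m_v)\ \subseteq D(A).
$$
By the description of the strata, these sets partition $D(A)$. Define $e_\mu\subseteq F(A)$ by $\Phi(e_\mu\times\{0\})=d_\mu$.

*The closed cells are balls.* By Lemma 4, the factor indexed by $S$ is $c_S\times(0,1)^{m_S}$, and its closure is $\pi^{-1}(\bar c_S)\cong\bar c_S\times[0,1]^{m_S}$. Hence $\bar d_\mu$ is an embedded product of semialgebraic balls, with interior $d_\mu$. Its dimension is $\deg T+\sum_S\dim c_S=\deg\mu$.

*Their boundaries.* The boundary of this product consists of three kinds of pieces.

1. A cube $[0,1]^{m_S}$ or a black associahedron is replaced by its boundary. By Lemma 4, these pieces form the union of the $\bar d_{\mu'}$ in which $T$ is replaced by a term of its differential.

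2. A cell $c_S$ is replaced by an inner facet. By induction, these pieces are the $\bar d_{\mu'}$ obtained by a move above the edge $S$, or by cutting that edge.

3. A cell $c_S=\Phi(e_\nu\times(0,1))$ is replaced by its remaining facet $d_\nu$. The corresponding factor becomes $\pi^{-1}(\bar d_\nu)$. By Lemma 4 and its proof, a dense subset of this factor consists of the points over $d_\nu$ for which the $m_S$ real points create no new vertex. At such points the real points are attached, in order, at angles of the root label $T'$ of $\nu$. So this piece is the union of the $\bar d_{\mu'}$ obtained by contracting the edge $S$ and choosing a term of $T\circ_ST'$.

Thus the $e_\mu$ form a regular CW complex whose facets are given exactly by (m1)–(m3).

*Composition.* Let $a$ lie in the block $S$ of $\mu$, and let $\nu$ be another metatree. The action of $e_\nu$ at $a$ changes only the factor of $d_\mu$ indexed by $S$. Forgetting real points does not affect collisions in the open half-plane, so the effect is to replace $c_S$ by $c_S\circ_ae_\nu$.

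If $S=\{a\}$, this is the inner cell $\Phi(e_\nu\times\{1\})$. Otherwise $c_S=\Phi(e_\lambda\times J)$ with $J=(0,1)$ or $J=\{1\}$. Lemma 5 and induction then give
$$
c_S\circ_ae_\nu=\Phi(e_{\lambda\circ_a\nu}\times J).
$$
In both cases $d_\mu\circ_ae_\nu=d_{\mu\circ_a\nu}$. Applying Lemma 5 at $t=0$ gives $e_\mu\circ_ae_\nu=e_{\mu\circ_a\nu}$.

We have constructed a semialgebraic $M$-decomposition. By Lemma 1, its chain operad is $\Omega BM$.

Proposition 2 gives the dual semialgebraic structure. Its chain operad is $\mathbb DM$, by the argument used for Theorem A: we have $M(2)\cong C(2)$, and $M(k)$ vanishes above degree $k-1$. ∎

The series $\tau(x)$ counting orbits of basis trees of $M$ satisfies $\tau=(x+\tau^2)/(1-\tau)$, that is, $\tau=x+2\tau^2$. Its coefficients are $\frac{2^{k-1}}k\binom{2k-2}{k-1}$, which gives the second row of the table.

## 5. All dimensions

### 5.1 Moving sets into skeleta

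**Lemma 6.** Let $K_0\subset K$ be compact polyhedra such that $e=K\setminus K_0$ is semialgebraically homeomorphic to $\mathbb R^d$, with $d\ge1$.

1. There is a semialgebraic map from a closed $d$-ball to $K$ that takes the interior homeomorphically onto $e$ and the boundary into $K_0$.
2. If $Z\subset K$ is compact semialgebraic and $\dim Z<d$, then $Z$ lies in a subpolyhedron that collapses to $K_0$.

*Proof.* Triangulate $K$ with $K_0$ as a full subcomplex. Let $t:K\to[0,1]$ be the simplicial function with zero set $K_0$. Put $U=\{t\ge\frac12\}$ and $E=\{t=\frac12\}$. The join segments identify $\{0<t<1\}$ semialgebraically with $E\times(0,1)$. This identification extends to a map $E\times[0,1)\to K$ that takes $E\times\{0\}$ into $K_0$.

Thus $U\cup\operatorname{cone}(E)$ is the semialgebraic one-point compactification of $e$. By the Hauptvermutung it is a PL sphere. By Newman's theorem, $U$ is a PL ball with boundary $E$. Stretching $E\times[\frac12,\frac34]$ over $E\times[0,\frac34]$ proves (1).

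For (2), remove from $K$ the interior of a small $d$-simplex contained in $\operatorname{int}U\setminus Z$. The rest of $U$ is a PL annulus, which collapses to $E$. So the remaining polyhedron collapses to the derived neighbourhood $\{t\le\frac12\}$, which collapses to $K_0$. ∎

A *push* of a closed semialgebraic manifold $N$ is a continuous semialgebraic family $g_t:N\to N$, for $0\le t\le1$, such that $g_1=\mathrm{id}$ and $g_t$ is a homeomorphism for $t>0$. Pushes can be composed at equal values of $t$. The following is a form of the engulfing argument of PL topology.

**Lemma 7.** Suppose $N$ has a finite semialgebraic CW structure, not necessarily regular, with skeleta $N^j$. Let $Z_0,Z_1,\dots$ be finitely many compact semialgebraic subsets with $\dim Z_r\le r$. Then some push satisfies $g_0(Z_r)\subseteq N^r$ for all $r$.

*Proof.* We first prove a claim: if $Z\subset N^j$ is compact semialgebraic and $\dim Z<j$, then some push fixes $N^{j-1}$ pointwise and has $g_0(Z)\subseteq N^{j-1}$.

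Triangulate $N$ compatibly with its cells. Lemma 6(2), applied to each $j$-cell, gives a polyhedron containing $Z$ that collapses to $N^{j-1}$. After subdividing $N$, we may take the collapse to be simplicial [Hu, Chapter II]. It suffices to realize each elementary collapse by a push that fixes the remaining subcomplex.

Consider the collapse of a simplex $\sigma=v*\tau$ through its free face $\tau$. Let $\hat\tau$ be the barycentre of $\tau$, and let $L$ be the link of $\tau$ in $N$. Then $L$ is a PL sphere, and the star of $\tau$ is $\partial\tau*(\hat\tau*L)$. Identify the cone $\hat\tau*L$, radially, with a cube centred at $\hat\tau$.

In this cube put $q_t=t\hat\tau+(1-t)v$, and define
$$
(1-s)\hat\tau+sx\ \longmapsto\ (1-s)q_t+sx\qquad(x\in L,\ 0\le s\le1).
$$
Join this map with the identity of $\partial\tau$, and extend by the identity to $N$. The result is a push supported in the open star of $\tau$, which misses the remaining subcomplex. At $t=0$ it maps $\sigma$ into $v*\partial\tau$. This proves the claim.

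Semialgebraic maps do not raise dimension. So, by descending induction on $j$, any compact semialgebraic set of dimension at most $r$ can be pushed into $N^r$ while $N^r$ stays fixed. Apply this to the current image of $Z_r$, successively for $r=0,1,\dots$. Each step fixes the sets already placed. ∎

### 5.2 Proof of Theorem C(1)

To specify a Fox–Neuwirth cell, order the $k$ points lexicographically and record, for each consecutive pair, the first coordinate in which they differ. This partitions $\operatorname{int}F_n(k)$ into $k!\,n^{k-1}$ semialgebraic open cells, which $\Sigma_k$ permutes freely. Within the interior, the frontier of each cell lies in cells of smaller dimension [FN, GJ].

Suppose the theorem is proved in arities below $k$. By unique factorization, the composites of the generating cells already constructed partition $\partial F_n(k)$. Products of characteristic maps, followed by composition, make this partition a semialgebraic CW structure. The group $\Sigma_k$ permutes its cells freely.

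Put $V=F_n(k)/\Sigma_k$ and $N=\partial V$. Let $Z_r$ be the intersection of $N$ with the closure of the union of the Fox–Neuwirth cells of dimension at most $r+1$. The frontier of a semialgebraic set has smaller dimension than the set, so $\dim Z_r\le r$. Lemma 7 gives a push with $g_0(Z_r)\subseteq N^r$ for all $r$.

Choose a semialgebraic collar $N\times[0,1]$ with $N=N\times\{0\}$. Define $h:V\to V$ by
$$
h(x,t)=(g_t(x),t)
$$
on the collar, and by the identity elsewhere. Then $h$ is continuous and semialgebraic, and it restricts to a homeomorphism of $\operatorname{int}V$. The maps $(x,t)\mapsto(g_{1-s+st}(x),t)$, for $0\le s\le1$, give an isotopy of the interior from the identity to $h$.

Let $e$ be a Fox–Neuwirth cell of dimension $d\ge1$. Lemma 6(1) gives a map $\chi$ from a closed $d$-ball to $\bar e$. The composite $h\chi$ takes the open ball homeomorphically onto $h(e)$. It takes the boundary sphere into
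$$
g_0(Z_{d-1})\ \cup\bigcup_{\dim e'<d}h(e').
$$
The first set lies in $N^{d-1}$. Hence the cells $h(e)$, together with those of $N$, form a semialgebraic CW structure on $V$.

Lift this structure and the isotopy to $F_n(k)$. The boundary cells were defined as composites, so the structure is operadic through arity $k$. ∎

Since $h$ is a homeomorphism of interiors, the resulting chain operad is free on the Fox–Neuwirth cells, and the linear part of its differential is the Fox–Neuwirth differential.

### 5.3 Proof of Theorem C(2)

By induction on the arity, choose equivariant semialgebraic triangulations of the $F_n(A)$ in which every composite of two closed simplices of lower arity is a subcomplex. To do so, triangulate $F_n(A)/\Sigma_A$ compatibly with the images of all intersections of these finitely many closed sets, and lift.

The compositions are now cellular embeddings for the product cell structures. Hence the simplicial chains $P_n$ form a dg $E_n$-operad of the kind considered in §2.

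The Boardman–Vogt operad $WF_n$ consists of trees with vertex labels in $F_n$ and edge lengths in $[0,1]$. Edges of length zero are contracted, and composition creates an edge of length one. To a $P_n$-metatree $(b,I)$ with labels $\sigma_v$, associate the map
$$
\prod_v\sigma_v\times[0,1]^{E(b)\setminus I}\times\{1\}^I\longrightarrow WF_n(A).
$$
It is injective because the compositions of $F_n$ are injective. The images of the interiors of these balls partition $WF_n(A)$.

The boundary of such a ball is reached in one of three ways: a label reaches a facet of its simplex, an uncut edge reaches length zero, or an uncut edge reaches length one. By the choice of triangulations, these parts are the unions of the closed cells given by (m1), (m2) and (m3), respectively.

So $WF_n$ has a $P_n$-decomposition. Salvatore proved that $F_n\cong WF_n$ as topological operads, for every $n$ [S2]. Transport the decomposition along this isomorphism and apply Lemma 1. ∎
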